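\documentclass[11pt]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Beyond the D'yachkov--Rykov bound for union-free and cover-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A hypergraph is $t$-union-free if distinct sets of at most $t$ edges have distinct unions. These are the superimposed codes of Kautz and Singleton (1964), or equivalently the non-adaptive group testing schemes for up to $t$ defectives. For edges of a fixed size their maximum size is now known asymptotically in almost all cases. For edges of unrestricted size, the best upper bound on their rate for large $t$ has been $(2+o(1))\log t/t^2$, proved by D'yachkov and Rykov in 1982. In this paper, we lower it to $(0.84+o(1))\log t/t^2$, for both union-free and cover-free hypergraphs. This is an exponential improvement in the number of edges. We also show that the remaining factor $\log t$ can be improved if and only if it can be improved for constant-weight error-correcting codes. The key ingredient is an inequality that turns any upper bound for such codes into an upper bound for cover-free hypergraphs.
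\end{abstract}

\section{Introduction}

\noindent A hypergraph $\cH$ is {\it $t$-union-free} if no two different subfamilies of at most $t$ edges have the same union. It is {\it $t$-cover-free} if no edge lies in the union of at most $t$ other edges. Let $U_t(n)$ and $F_t(n)$ be the largest numbers of edges in such hypergraphs on $n$ vertices, and write $U_t(n,r)$ and $F_t(n,r)$ when all edges have size $r$.

Both notions were introduced by Kautz and Singleton \cite{KS}. They were found again in extremal set theory by Erd\H{o}s, Frankl and F\"uredi \cite{EFF} and in group testing by Hwang and S\'os \cite{HS}. If the vertices are tests and the edges are items, then $U_t(n)$ is the largest population in which $n$ non-adaptive tests can identify every set of at most $t$ defectives. The two notions are linked by a standard observation \cite{KS}.

\vspace{10pt}
\noindent\textbf{Fact.} Every $t$-cover-free hypergraph is $t$-union-free, and every $t$-union-free hypergraph is $(t-1)$-cover-free.
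\vspace{10pt}

The basic upper bound counts {\it own subsets}, that is, subsets of an edge that lie in no other edge. With $k=\lceil r/t\rceil$, it reads \cite{EFF}
\begin{equation}\label{eq:own}
U_{t+1}(n,r)\le F_t(n,r)\le \binom{n}{k}\Big/\binom{r-1}{k-1}.
\end{equation}
For fixed $r$ and $t$, this method gives the truth. Frankl and F\"uredi \cite{FF} showed that a refinement of \eqref{eq:own} is asymptotically sharp for $F_t(n,r)$. Liu, Shangguan and Zhang \cite{LSZ} recently proved the same for $U_{t+1}(n,r)$, outside a short list of parameters.

The original problem of Kautz and Singleton puts no restriction on $r$, and the largest hypergraphs then have exponentially many edges. Taking all logarithms to base $2$, define the {\it rates}
$$R(t)=\limsup_{n\to\infty}\frac{\log F_t(n)}{n},\qquad \overline R(t)=\limsup_{n\to\infty}\frac{\log U_t(n)}{n}.$$
The Fact gives $R(t)\le\overline R(t)\le R(t-1)$. As $t\to\infty$, it is known that
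\begin{equation}\label{eq:known}
(\ln 2-o(1))\frac{1}{t^2}\le R(t)\le (2+o(1))\frac{\log t}{t^2}.
\end{equation}
The lower bound is due to D'yachkov, Rykov and Rashad \cite{DRR}. The upper bound is due to D'yachkov and Rykov \cite{DR}, who combined the counting of own subsets with the deletion of large edges. Ruszink\'o \cite{Ru} and F\"uredi \cite{Fu} later gave combinatorial proofs with the constants $8$ and $4$. To our knowledge, the upper bound in \eqref{eq:known} has not been improved since 1982; see \cite{DVPS} for an overview.

Our main result improves it.

\begin{theorem}\label{thm:main}
Let $b_0=0.6479\ldots$ be the positive root of $\frac{\pi+4}{8b}-\frac1{b+2}=1$, and let $c_0=2b_0^2=0.8397\ldots$. Then, as $t\to\infty$,
$$R(t)\le \overline R(t)\le (c_0+o(1))\frac{\log t}{t^2}.$$
\end{theorem}

Thus, for large $t$, the previous bound on the number of edges is replaced by its $0.42$-th power. The reason is that own subsets no longer give the truth once $r$ has order $n/t$. For $b>0$, put
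\begin{equation}\label{eq:phi}
\phi_b(x)=\begin{cases}2b^2+2x^2,&0\le x\le b,\\ (x+b)^2,&x\ge b.\end{cases}
\end{equation}
This function is continuous and increasing in both $x$ and $b$. For $X>0$, define $c(X)=2b^2$, where $b$ is the unique solution of $\int_0^X dx/\phi_b(x)=1$.

\begin{theorem}\label{thm:uniform}
For every fixed $X>0$, as $t\to\infty$,
$$\limsup_{n\to\infty}\frac1n\log\max_{r\le Xn/t}F_t(n,r)\le (c(X)+o(1))\frac{\log t}{t^2}.$$
\end{theorem}

For $r=\lfloor Xn/t\rfloor$, the bound \eqref{eq:own} gives the same estimate with $X$ in place of $c(X)$. Since $\phi_b(x)>2b^2$ for $x>0$, we have $c(X)<X$ for every $X$. So the count that is sharp for fixed $r$ is too large by an exponential factor throughout this range.

In group testing, $t$ often grows with the number of items. A separate elementary argument halves the D'yachkov--Rykov exponent without assuming that $n$ is large in terms of $t$.

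\begin{theorem}\label{thm:finite}
As $t\to\infty$, uniformly for all $n\ge t^2$,
$$\log U_{t+1}(n)\le\log F_t(n)\le\left(1+O\left(\frac{\log\log t}{\log t}\right)\right)\left(\frac n{t^2}+3\right)\log t.$$
In particular, if $t\to\infty$ and $\log N/\log t\to\infty$, then identifying up to $t$ defectives among $N$ items takes at least $(1-o(1))\,t^2\log N/\log t$ non-adaptive tests.
\end{theorem}

We do not close the logarithmic gap in \eqref{eq:known}, but we reduce it to a question about codes. For real $s>0$, let $P(n,w,s)$ be the largest number of $w$-subsets of an $n$-set such that every two of them share fewer than $s$ elements. This is the maximum size of a constant-weight code. Put
$$\rho(\tau)=\limsup_{n\to\infty}\frac1n\log\max_{1\le w\le n}P(n,w,w/\tau).$$
The function $\rho$ is non-increasing. A family counted by $P(n,w,w/t)$ is $t$-cover-free, so $\rho(t)\le R(t)$. This is how Kautz and Singleton built their codes. We prove a converse.

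\begin{theorem}\label{thm:codes}
There is an absolute constant $a>0$ such that, for all large $t$,
$$\rho(t)\le R(t)\le\rho\left(\frac{at}{\log(2+Q)}\right),\qquad\text{where } Q=\frac{\log t}{t^2R(t)}.$$
\end{theorem}

\begin{corollary}\label{cor:gap}
The following hold, and they remain true with $\overline R$ in place of $R$.
\begin{itemize}
\item[(i)] $R(t)=o(\log t/t^2)$ if and only if $\rho(t)=o(\log t/t^2)$.
\item[(ii)] $R(t)\le\rho(a't/\log\log t)$ for an absolute constant $a'>0$ and all large $t$. In particular, if $\rho(t)=O(t^{-2})$, then $R(t)=O((\log\log t)^2/t^2)$.
\end{itemize}
\end{corollary}

\paragraph{Idea of the proof.} The own-subset method splits an edge into $t$ parts and covers each part by another edge. It ignores the vertices that a covering edge picks up outside its own part. We instead cover an edge in $t$ successive steps. If progress becomes slow at some step, then the uncovered part has small intersection with every other edge. The uncovered parts of all edges that stall at the same step therefore form a constant-weight code. We bound this code by shortening it and then applying the linear programming bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW}. Large edges are handled by the deletion argument of \cite{DR}.

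The idea of passing to subsets of the edges goes back to Ruszink\'o's set compression \cite{Ru}. The view that superimposed codes are close to codes of large distance was put forward by F\"uredi and Ruszink\'o \cite{FR}.

\paragraph{Organization.} Section~\ref{sec:prelim} collects bounds for constant-weight codes. Section~\ref{sec:lemma} proves the main lemma and deduces Theorem~\ref{thm:codes}. Theorems~\ref{thm:uniform} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:finite} in Section~\ref{sec:finite}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\noindent We write $[n]=\{1,\ldots,n\}$, and $\one_A$ for the indicator vector of $A\subseteq[n]$. The all-ones vector is $\one$, and $h$ is the binary entropy function. We use the inequalities
$$h(u)\le u\log(e/u),\qquad \binom nj\Big/\binom wj\le\left(\frac{en}{w}\right)^j.$$
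We also use the classical fact that $\mathbb R^d$ contains at most $d+1$ vectors with pairwise negative inner products. Sorting edges by size gives
\begin{equation}\label{eq:sizes}
F_t(n)\le(n+1)\max_rF_t(n,r).
\end{equation}

\paragraph{Elementary bounds.} The next lemma is standard; see Johnson \cite{Jo}.

\begin{lemma}\label{lem:johnson}
Let $1\le w\le n$ and $s>0$.
\begin{itemize}
\item[(i)] If $\lceil s\rceil\le n/2$, then $P(n,w,s)\le\binom n{\lceil s\rceil}$.
\item[(ii)] If $s\le w^2/n$, then $P(n,w,s)\le n+1$.
\item[(iii)] If $j$ is an integer with $0\le j\le w$ and $j<s$, then $P(n,w,s)\le(en/w)^jP(n-j,w-j,s-j)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $w\ge\lceil s\rceil$, then each member of the code contains a $\lceil s\rceil$-set that lies in no other member. Otherwise there are at most $\binom nw\le\binom n{\lceil s\rceil}$ members.

(ii) The vectors $\one_A-\frac wn\one$ have pairwise inner products $|A\cap B|-w^2/n<0$.

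(iii) Some $j$-set lies in at least a $\binom wj/\binom nj$ fraction of the members. Keep those members and delete the $j$-set.
\end{proof}

\paragraph{The linear programming bound.} We need the constant-weight form of the bound from \cite{MRRW}.

\begin{lemma}[see Section III of \cite{MRRW}]\label{lem:MRRW}
Let $0<u<\omega\le1/2$ and $y=\sqrt{u(1-u)}$. Suppose that $n\to\infty$, $w/n\to\omega$ and $s/n\to\sigma$, where
\begin{equation}\label{eq:LP}
\sigma<\frac{(\omega+y)^2}{1+2y}.
\end{equation}
Then $\limsup\frac1n\log P(n,w,s)\le h(u)$.
\end{lemma}

The codes here have relative Hamming distance at least $2(\omega-\sigma)$ in the limit. Condition \eqref{eq:LP} is a rearrangement of the usual condition $\omega-\sigma>\frac{\omega(1-\omega)-u(1-u)}{1+2\sqrt{u(1-u)}}$.

\section{From cover-free hypergraphs to codes}\label{sec:lemma}

\noindent The following lemma is our main tool. One should think of $f(w)$ as the number of vertices that one more edge can cover when $w$ vertices remain uncovered.

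\begin{lemma}\label{lem:main}
Let $f:(0,r]\to(0,\infty)$ be non-decreasing, and suppose that $\int_0^r dw/f(w)<t$. Then
$$F_t(n,r)\le t\cdot\max_{1\le w\le r}P(n,w,f(w)).$$
\end{lemma}

\begin{proof}
Define integers $w_0=r$ and $w_{i+1}=\max\{0,w_i-\lceil f(w_i)\rceil\}$, with $w_{i+1}=0$ if $w_i=0$. Whenever $w_{i+1}>0$, the monotonicity of $f$ gives
$$\int_{w_{i+1}}^{w_i}\frac{dw}{f(w)}\ge\frac{w_i-w_{i+1}}{f(w_i)}\ge1.$$
The assumption on the integral therefore forces $w_t=0$.

Let $\cH$ be a $t$-cover-free $r$-graph on $[n]$. The {\it index} of $A\in\cH$ is the largest $i\in\{0,\ldots,t\}$ for which some family of at most $i$ edges other than $A$ leaves at most $w_i$ vertices of $A$ uncovered. The value $i=0$ qualifies, so the index exists. Since $\cH$ is $t$-cover-free, the index $i$ satisfies $w_i\ge1$, and hence $i<t$.

Fix such a family of edges for $A$. Choose a set $A^*\subseteq A$ of size exactly $w_i$ that contains all the uncovered vertices. By the maximality of $i$, adding any edge $B\ne A$ to the family leaves more than $w_{i+1}$ vertices uncovered. Thus
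$$|A^*\setminus B|>w_{i+1}\qquad\text{for every }B\in\cH\setminus\{A\}.$$
If distinct edges $A$ and $B$ both have index $i$, it follows that $A^*\ne B^*$ and
$$|A^*\cap B^*|<w_i-w_{i+1}\le\lceil f(w_i)\rceil.$$
The left side is an integer, so it is less than $f(w_i)$. Hence at most $P(n,w_i,f(w_i))$ edges have index $i$. Summing over $0\le i<t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Only the second inequality needs proof. By \eqref{eq:known}, for large $t$ we have $R(t)>0$ and $1/3\le Q=O(\log t)$. Let $a\in(0,1)$ be a small constant, and set
$$\tau=\frac{at}{\log(2+Q)},\qquad\kappa=\frac1{6Qt^2},\qquad f(w)=\max\left\{\kappa n,\ \frac w\tau,\ \frac{w^2}n\right\}.$$
For large $t$ we have $1\le\tau\le t$ and $\kappa\tau^2\le1$. Splitting the integral at $\kappa\tau n$ and $n/\tau$ gives
$$\int_0^n\frac{dw}{f(w)}\le\tau\left(2+\ln\frac1{\kappa\tau^2}\right)=at\cdot\frac{2+\ln\big(6Q\log^2(2+Q)\big)+2\ln(1/a)}{\log(2+Q)}.$$
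The last fraction is $O(1+\ln(1/a))$, uniformly in $Q\ge1/3$. So the integral is less than $t$ if $a$ is a small enough absolute constant.

Lemma~\ref{lem:johnson} (i) and (ii) give
$$P(n,w,f(w))\le\max\left\{\binom n{\lceil\kappa n\rceil},\ P(n,w,w/\tau),\ n+1\right\}.$$
By Lemma~\ref{lem:main} and \eqref{eq:sizes}, we obtain $R(t)\le\max\{h(\kappa),\rho(\tau)\}$. For large $t$,
$$h(\kappa)\le\kappa\log(e/\kappa)\le3\kappa\log t=R(t)/2.$$
Since $R(t)>0$, it follows that $R(t)\le\rho(\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Part (ii) follows from Theorem~\ref{thm:codes}, since $Q=O(\log t)$. In (i), one implication follows from $\rho(t)\le R(t)$. For the other, suppose that $R(t)\ge\eta\log t/t^2$ for some $\eta>0$ and infinitely many $t$. For these $t$ we have $Q\le1/\eta$. Hence $\rho(\lfloor a_\eta t\rfloor)\ge\eta\log t/t^2$, where $a_\eta=a/\log(2+1/\eta)$. So $\rho(t)$ is not $o(\log t/t^2)$. The statements for $\overline R$ follow from $R(t)\le\overline R(t)\le R(t-1)$.
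\end{proof}

\section{Proof of Theorems~\ref{thm:uniform} and~\ref{thm:main}}\label{sec:main}

\noindent We first estimate the codes that appear in Lemma~\ref{lem:main}. Their weight has order $n/t$ and their intersections have order $n/t^2$. To leading order, each vertex removed by shortening costs a factor $t$, and each unit of degree in the linear programming bound costs a factor $t^2$. The function $\phi_b$ comes from the best balance between these two operations.

Given $b>0$ and $0<\ep<1/2$, define the non-decreasing function
$$g(x)=\begin{cases}b^2,&0<x<\ep,\\(1-\ep)\phi_b(x),&x\ge\ep.\end{cases}$$

\begin{lemma}\label{lem:code}
Fix $b,X>0$ and $0<\ep<1/2$. For all sufficiently large $t$,
$$\limsup_{n\to\infty}\frac1n\log\max_{1\le w\le Xn/t}P\left(n,w,\frac n{t^2}\,g\left(\frac{tw}n\right)\right)\le(2b^2+\ep)\frac{\log t}{t^2}.$$
\end{lemma}

\begin{proof}
Below, the constants in $O(\cdot)$ depend only on $b$, $X$ and $\ep$. For $w<\ep n/t$, Lemma~\ref{lem:johnson} (i) bounds the rate by
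$$h(b^2/t^2)\le\frac{2b^2\log t+O(1)}{t^2},$$
which is enough.

It remains to treat a sequence of pairs $(n,w)$ with $n\to\infty$ and $\ep\le tw/n\le X$. Passing to a subsequence, assume that $tw/n\to x\in[\ep,X]$. Write $s=\frac n{t^2}g(tw/n)$, and put
$$z=\min\{x,b\},\qquad\alpha=2b^2-2z^2\ge0.$$
By \eqref{eq:phi}, we have $\phi_b(x)=\alpha+(x+z)^2$.

Let $j=\lfloor(1-\ep)\alpha n/t^2\rfloor$. If $t$ and then $n$ are large, we have $j\le w$ and $j<s$. Lemma~\ref{lem:johnson} (iii) gives
\begin{equation}\label{eq:short}
P(n,w,s)\le(et/\ep)^j\,P(n-j,w-j,s-j).
\end{equation}
As $n\to\infty$, the parameters of the shortened code satisfy
$$\frac{w-j}{n-j}\to\omega=\frac xt\big(1+O(1/t)\big),\qquad\frac{s-j}{n-j}\to\sigma=(1-\ep)\frac{(x+z)^2}{t^2}\big(1+O(1/t)\big).$$
Take $u=z^2/t^2$ and $y=\sqrt{u(1-u)}$. For large $t$ we have $0<u<\omega\le1/2$ and
$$\frac{(\omega+y)^2}{1+2y}=\frac{(x+z)^2}{t^2}\big(1+O(1/t)\big)>\sigma.$$
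So Lemma~\ref{lem:MRRW} applies to the shortened code. Together with \eqref{eq:short}, it yields
$$\limsup\frac1n\log P(n,w,s)\le\frac\alpha{t^2}\log\frac{et}\ep+h\left(\frac{z^2}{t^2}\right)\le\frac{(\alpha+2z^2)\log t+O(1)}{t^2}.$$
Since $\alpha+2z^2=2b^2$ and all estimates are uniform in $x$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take any $b$ with $2b^2>c(X)$, so that $\int_0^Xdx/\phi_b(x)<1$. For all sufficiently small $\ep>0$,
$$\int_0^X\frac{dx}{g(x)}\le\frac\ep{b^2}+\frac1{1-\ep}\int_0^X\frac{dx}{\phi_b(x)}<1.$$
Let $f(w)=\frac n{t^2}g(tw/n)$. For every $r\le Xn/t$,
$$\int_0^r\frac{dw}{f(w)}\le t\int_0^X\frac{dx}{g(x)}<t.$$
Lemmas~\ref{lem:main} and~\ref{lem:code} now bound the required rate by $(2b^2+\ep)\log t/t^2$ for all large $t$. Letting $\ep\to0$ and $2b^2\to c(X)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
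For $0<b\le2$,
$$\int_0^2\frac{dx}{\phi_b(x)}=\int_0^b\frac{dx}{2(b^2+x^2)}+\int_b^2\frac{dx}{(x+b)^2}=\frac{\pi+4}{8b}-\frac1{b+2}.$$
Hence $c(2)=c_0$. Fix $c>c_0$.

We now use the deletion argument of \cite{DR}. Let $t\ge3$, and let $\cH$ be $t$-cover-free on $[n]$. Suppose that some edge $E$ has more than $2n/t$ vertices. The sets $A\setminus E$ with $A\in\cH\setminus\{E\}$ are distinct, and they form a $(t-1)$-cover-free hypergraph on $[n]\setminus E$. If there is no such edge, we sort the edges by size. Therefore
$$F_t(n)\le\max\left\{1+F_{t-1}\big(\lfloor(1-2/t)n\rfloor\big),\ (n+1)\max_{r\le2n/t}F_t(n,r)\right\}.$$
By Theorem~\ref{thm:uniform} with $X=2$, there is $t_0$ such that, for all $t>t_0$,
$$t^2R(t)\le\max\{t(t-2)R(t-1),\ c\log t\}\le\max\{(t-1)^2R(t-1),\ c\log t\}.$$
Induction gives $t^2R(t)\le\max\{t_0^2R(t_0),\,c\log t\}$. So $R(t)\le c\log t/t^2$ for all large $t$. Since $c>c_0$ was arbitrary and $\overline R(t)\le R(t-1)$, the theorem follows.
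\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

\noindent Here we use all the covering steps at once. To each edge we attach a vector recording how long each of its vertices stays uncovered.

Let $\cH$ be a hypergraph on $[n]$ with at least two edges, and let $m\ge2$. For $A\in\cH$, put $A_0=A$. Given $A_i$, choose an edge $B\ne A$ that maximizes $|A_i\cap B|$, and put $A_{i+1}=A_i\setminus B$. Define
$$\psi_A=\sum_{i=1}^m\one_{A_i}.$$
This vector is supported on $A$ and takes the value $m$ on $A_m$.

\begin{lemma}\label{lem:vectors}
For distinct $A,B\in\cH$, we have $\langle\psi_A-\one,\psi_B-\one\rangle\le n$.
\end{lemma}

\begin{proof}
Let $s_i=|A_i|-|A_{i+1}|$. By the greedy choice, $|A_i\cap B|\le s_i$. The sets $A_i$ are nested, so $\psi_A^2=\sum_{i=1}^m(2i-1)\one_{A_i}$ pointwise. Also $|A_i|\ge s_i+\cdots+s_m$. Consequently,
$$\sum_{v\in B}\psi_A(v)^2\le\sum_{i=1}^m(2i-1)s_i\le2\sum_{i=1}^m|A_i|=2\langle\psi_A,\one\rangle.$$
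The same holds with $A$ and $B$ interchanged. Hence
$$\langle\psi_A,\psi_B\rangle\le\frac12\sum_{v\in A\cap B}\big(\psi_A(v)^2+\psi_B(v)^2\big)\le\langle\psi_A,\one\rangle+\langle\psi_B,\one\rangle.$$
This rearranges to the stated inequality.
\end{proof}

\begin{lemma}\label{lem:explicit}
Let $m\ge2$ and $u,k\ge1$ be integers with $m+u=t$, $uk\le n$ and $k(m-1)^2>n$. Then
$$F_t(n)\le(n+2^ku)\binom nk\Big/\binom{uk}k.$$
\end{lemma}

\begin{proof}
Let $\cH$ be $t$-cover-free with at least two edges. We count separately the edges with $|A_m|\ge uk$ and those with $|A_m|<uk$.

Fix a $k$-set $T$, and consider the edges $A$ with $T\subseteq A_m$. Each vector $\psi_A-\one$ equals $m-1$ on $T$. By Lemma~\ref{lem:vectors}, the restrictions of these vectors to $[n]\setminus T$ have pairwise inner products at most $n-k(m-1)^2<0$. So there are at most $n-k+1\le n$ such edges. Double counting shows that at most $n\binom nk/\binom{uk}k$ edges satisfy $|A_m|\ge uk$.

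Now suppose that $|A_m|<uk$, and extend $A_m$ to a $uk$-set $\hat A\subseteq[n]$. Call a $k$-set $T\subseteq\hat A$ {\it private for $A$} if $T\cap A_m$ lies in no edge other than $A$. Every partition of $\hat A$ into $u$ sets of size $k$ has a private part, since otherwise $A$ would be covered by at most $m+u=t$ other edges. Averaging over partitions, at least $\binom{uk}k/u$ sets are private for $A$.

A given $k$-set $T$ is private for at most $2^k$ edges, because $T\cap A_m$ determines $A$. So at most $2^ku\binom nk/\binom{uk}k$ edges satisfy $|A_m|<uk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $t$ be large and $n\ge t^2$. Choose
$$u=\lceil t/\log t\rceil,\qquad m=t-u,\qquad k=\lfloor n/(m-1)^2\rfloor+1.$$
Then $n<k(m-1)^2\le2n$ and $2u\le(m-1)^2$. In particular $uk\le n$, so Lemma~\ref{lem:explicit} applies. We have $en/(uk)\le et\log t$ and $n+2^ku\le2^{k+1}n$. Therefore
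$$\log F_t(n)\le k\log(2et\log t)+\log(2n).$$
The first assertion follows from
$$k\le\big(1+O(1/\log t)\big)\frac n{t^2}+1,\qquad\log(2n)\le1+2\log t+\frac n{t^2}.$$

For the second assertion, a scheme with $n$ tests gives $N\le U_t(n)\le F_{t-1}(n)$. If $n<t^2$, then $N\le F_{t-1}(t^2)\le t^{4+o(1)}$, contrary to the assumption on $N$. So $n\ge t^2$, and the first assertion with $t-1$ in place of $t$ gives the bound.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\noindent We have improved the upper bound on the rate of union-free and cover-free hypergraphs for all large $t$. The order of magnitude of this rate is still unknown.

\paragraph{The logarithmic gap.} By Corollary~\ref{cor:gap}, proving $R(t)=o(\log t/t^2)$ is the same problem as proving $\rho(t)=o(\log t/t^2)$. Conversely, any construction with rate much larger than $(\log\log t)^2/t^2$ would show that $t^2\rho(t)$ is unbounded. It would be interesting to remove the $\log\log t$ and decide whether $R(t)=O(\rho(t))$.

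\paragraph{The leading constant.} Since $\phi_b(x)\ge4bx$, Lemmas~\ref{lem:code} and~\ref{lem:johnson} (ii) give $\rho(t)\le(1/8+o(1))\log t/t^2$. Lowering $c_0$ below $1/8$ would therefore also improve this bound for codes. There should be room between $1/8$ and $c_0$. Lemma~\ref{lem:main} uses only that the uncovered parts have small intersections with one another, although they have small intersections with whole edges.

\paragraph{Small values of $t$.} Lemma~\ref{lem:main} holds for all $t$, $n$ and $r$, and any improved bound for constant-weight codes can be inserted into it. We have not optimized the resulting bounds for individual values of $t$.

\end{document}
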